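\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\HYA}{$\gamma$-\textsc{HYA}}
\newcommand{\myparagraph}[1]{\smallskip\emph{#1}~}

\title{The Exact Price of Anarchy of Corrupt Auctions\\ with Independent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Price of Anarchy of Corrupt Auctions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A corrupt auctioneer lets the winner of a first-price auction lower their bid in
return for a bribe. We determine the worst-case welfare loss of such single-item
auctions in the standard model of independent private values. The result is exact
for every number of bidders and every range $[\alpha,\gamma]\subseteq(0,1]$ of
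marginal bribe rates. Bribes may be nonlinear and bidder-dependent, and bidders
may overbid. If every bidder is charged the same fraction $\gamma$ of their
savings, then the worst Bayes--Nash equilibria lose, as the number of bidders
grows, exactly a fraction
\[
\gamma\exp\Bigl(-2\sqrt{\gamma/(1-\gamma)}\,\arccos\sqrt{\gamma}\Bigr)
\]
of the optimal welfare. At $\gamma=1$ this is the theorem of Jin and Lu that the
first-price auction is $1-1/e^2$ efficient, of which we obtain a short proof and a
tight version for each number of bidders. Equal bribe rates always improve on this
guarantee, whereas a single bidder who refuses to bribe can push it down to
$1-1/e$. We also show that the bound $1-1/e^2$ fails for the pay-as-bid auction
with three units and independent submodular valuations.
\end{abstract}

\section{Introduction}

\myparagraph{Motivation and Background.}
An auctioneer who opens sealed bids on behalf of a seller has something to sell to
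the winner: the chance to replace the winning bid by the second highest one. Van
Beek, Brokkelkamp and Sch\"afer~\cite{BBS} asked how much social welfare is lost
when bidders anticipate such a deal. If the auctioneer keeps a fraction $\gamma$
of the winner's savings, the bidders face the \emph{$\gamma$-hybrid auction}
(\HYA), which charges $\gamma$ times the highest bid plus $1-\gamma$ times the
second highest. They bound the price of anarchy (POA) of its coarse correlated
equilibria and note that their smoothness bounds extend to Bayes--Nash equilibria.

The economic theory of corrupt auctions is set in the model of independent private
values~\cite{MM,BP,AW,LW}. There, smoothness bounds cannot tell us what corruption
costs, because they are not tight even for an honest auctioneer. Smoothness shows
that the first-price auction achieves a fraction $1-1/e$ of the optimal
welfare~\cite{ST}, but the true guarantee is $1-1/e^2$. The latter is a theorem of
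Jin and Lu~\cite{JL}, proved by a long sequence of reductions to a worst-case
instance. To compare corrupt auctions with honest ones, we need equally exact
answers for the corrupt ones. This paper provides them.

\myparagraph{Capturing Corruption with Bribe Rates.}
We describe a corruption scheme by its \emph{marginal bribe rate}, the rate at
which the winner's total payment grows with their original bid. It equals $\gamma$
in \HYA\ and $1$ for a bidder who refuses the deal. An auction is
\emph{$(\alpha,\gamma)$-corrupt} if the rate always lies in $[\alpha,\gamma]$.
Within this range it may depend arbitrarily on the winner's identity and on all
bids.

\myparagraph{Our Contributions.}
Our bounds concern mixed Bayes--Nash equilibria with arbitrary independent value
distributions (see Table~\ref{tab} for an overview).
\begin{enumerate}
\item We determine the POA of single-item $(\alpha,\gamma)$-corrupt auctions with
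$n$ bidders, for all $n\ge2$ and $0<\alpha\le\gamma\le1$
(Theorem~\ref{thm:main}). It equals $1/(1-L_n(\alpha,\gamma))$, where $L_n$ is
given by an elementary integral.
\item For \HYA\ we obtain the closed form in the abstract. Setting $\gamma=1$
gives the exact POA of the ordinary first-price auction for every $n$. It grows
from about $1.1205$ for $n=2$ to the constant $e^2/(e^2-1)\approx1.1565$
of~\cite{JL} (Corollary~\ref{cor}).
\item Over all schemes with $0<\alpha\le\gamma\le 1$, the POA is exactly
$e/(e-1)$, already for two bidders (Corollary~\ref{cor}).
\item Multi-unit demand makes the worst case strictly worse. The POA of the
pay-as-bid auction with three units exceeds $e^2/(e^2-1)$
(Theorem~\ref{thm:multi}). To our knowledge this is the first lower bound for
independent submodular valuations beyond the single-item one. With two units, the
POA of \HYA\ is at least $4/3-o(1)$ as $\gamma\to0$
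(Proposition~\ref{prop:two}).
\end{enumerate}

\begin{table}[t]
\centering
\setlength{\tabcolsep}{6pt}
\begin{tabular}{lccccc}
\toprule
bribe rate & $\to0$ & $1/4$ & $1/2$ & $3/4$ & $1$\\
\midrule
all bidders bribe & $1$ & $1.081$ & $1.116$ & $1.139$ & $1.157$\\
some bidders refuse & $1.582$ & $1.390$ & $1.262$ & $1.195$ & $1.157$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The single-item POA (supremum over $n$, rounded). All entries are tight.
For \HYA\ with $\gamma=1/2$, the upper bounds of~\cite{BBS} are $2.313$ with
overbidding and $2$ without.}
\label{tab}
\end{table}

\myparagraph{Implications.}
In the worst case, single-item corruption harms welfare only when it treats bids
or bidders unequally. For every $n$ and $\gamma\in(0,1)$, the auction in which everybody
bribes at rate $\gamma$ has a strictly better guarantee than the honest auction.
If just one bidder refuses to take part, the guarantee is strictly worse than that
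of the honest auction. For $\gamma\ge1/2$ and $n\to\infty$, this refusal
multiplies the worst-case loss by exactly $1/\gamma$. These comparisons concern
welfare, in which bribes count as transfers, and not the seller's revenue.

\myparagraph{Technical Merits.}
We bound the loss of a given equilibrium directly, using a potential $\Psi(v,t)$
that depends on a value and a bid level. Condition on all bids being at most $t$.
By independence, the highest value increases stochastically with $t$, so the
expected potential grows at a guaranteed rate. We show that this growth pays for
the welfare lost to winning bids at level $t$. The comparison reduces to an
inequality in one real variable, and the case of equality yields the worst-case
instance. First-order conditions alone do not suffice, because a bidder may skip
whole intervals of bids. On those intervals we use a randomized deviation.

\myparagraph{Related Work.}
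Hybrid pricing goes back at least to G\"uth and van Damme~\cite{GD}, and its POA
was first bounded by Syrgkanis and Tardos~\cite{ST}. Menezes and
Monteiro~\cite{MM} study bribes paid by the winner. Burguet and Perry~\cite{BP}
and Arozamena and Weinschelbaum~\cite{AW} study a favored bidder who may match the
best rival bid, which corresponds to the limiting rate $0$. Bidder-dependent rates
and bidders who refuse to bribe are proposed in~\cite{BBS}.

For the first-price auction, Hoy, Taggart and Wang~\cite{HTW} improved on $1-1/e$
by bounding the values of inefficient winners from below, an idea we also use.
The closest work to ours is~\cite{JL}. We follow it in working with bid
distributions and recovering values from first-order conditions. Our tight
instances have the shape introduced by Hartline, Hoy and Taggart~\cite{HHT} and
optimized in~\cite{JL}: one bidder with a fixed value faces identical weaker
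rivals. Our upper bound does not use the results of~\cite{JL}. Recent work treats
nearly independent values~\cite{Tri} and unit-demand bidders with large
supply~\cite{HSV}.

For the pay-as-bid auction with submodular valuations, de Keijzer et
al.~\cite{KMST} prove an upper bound of $e/(e-1)$. Kroll et al.~\cite{KST} give
tight bounds for auctions with budgets. Proposition~\ref{prop:two} rests on demand
reduction, for which see Ausubel et al.~\cite{ACPRW}.

\section{Preliminaries}

\myparagraph{Standard Auction Formats.}
In a single-item auction, each of $n\ge2$ bidders has a value $v_i\ge0$ and
submits a bid $b_i\ge0$. A highest bidder wins. Ties are resolved by any, possibly
randomized, rule that depends only on the bids. The winner's utility is their
value minus their payment, and the others get $0$. We write
$\theta_i=\max_{j\ne i}b_j$.

In a $k$-unit auction, each bidder has $k$ non-increasing marginal values (a
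\emph{submodular} valuation) and submits $k$ non-increasing marginal bids. The $k$
highest bids win. For each winning bid, \HYA\ charges $\gamma$ times this bid plus
$1-\gamma$ times the highest losing bid. The case $\gamma=1$ is the
\emph{pay-as-bid} auction.

\myparagraph{Equilibria and the Price of Anarchy.}
Valuations are independent and have finite means. Bidders may randomize, so a
strategy profile is a family of independent pairs $(v_i,b_i)$. It is a
\emph{(Bayes--Nash) equilibrium} if almost surely $b_i$ maximizes the expected
utility of $i$ given $v_i$. Let $\SW$ be the expected value of the equilibrium
allocation and $\OPT>0$ that of the optimal allocation. We call $\OPT-\SW$ the
\emph{loss}. The POA of a class of auctions is the supremum of $\OPT/\SW$ over its
members, tie-breaking rules, value distributions and equilibria.

We write $x^+=\max\{x,0\}$. We use the following classical
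fact~\cite[Ch.~IV]{Saks}. A continuous non-decreasing function $B$ has a finite
derivative almost everywhere, and $dB$ is the sum of $B'\,dt$ and a singular
measure concentrated on the points where $B'=+\infty$.

\section{Capturing Corruption with Bribe Rates}

\begin{definition}
Let $0<\alpha\le\gamma\le1$. A single-item auction is
\emph{$(\alpha,\gamma)$-corrupt} if the total payment $p_i(t,b_{-i})$ of a bidder
$i$ who wins with bid $t$ is measurable and satisfies
$p_i(\theta_i,b_{-i})=\theta_i$ and
\[
\alpha(t'-t)\le p_i(t',b_{-i})-p_i(t,b_{-i})\le\gamma(t'-t)
\qquad\text{for all }t'\ge t\ge\theta_i .
\]
\end{definition}

We say that bidder $i$ \emph{has rate} $\gamma_i$ if
$p_i=\theta_i+\gamma_i(t-\theta_i)$. The only $(\gamma,\gamma)$-corrupt payment
rule is that of \HYA. If some bidders bribe at rate $\alpha$ and the others
refuse, the auction is $(\alpha,1)$-corrupt.

\subsection{The Potential Function}

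Fix $n,\alpha,\gamma$ and let $\eps=1/(n-1)$. For $w\ge0$ define
\begin{equation}\label{eq:H}
H(w)=\sup_{r\ge1,\ r>\eps}\Bigl\{\gamma(1-rw)-\frac{\alpha}{r-\eps}\Bigr\}.
\end{equation}
For $w>0$ the supremum is attained at
$r=\max\{1,\eps+\sqrt{\alpha/(\gamma w)}\}$. Hence
\begin{equation}\label{eq:Hexp}
H(w)=\begin{cases}
\gamma(1-\eps w)-2\sqrt{\alpha\gamma w}&\text{if }\gamma(1-\eps)^2w\le\alpha,\\
\gamma(1-w)-\alpha/(1-\eps)&\text{otherwise.}
\end{cases}
\end{equation}
The function $H$ is continuous and strictly decreasing, with $H(0)=\gamma$ and
$H(1)<0$. Let $w^*\in(0,1)$ be its zero, and put
\begin{equation}\label{eq:L}
L=L_n(\alpha,\gamma)=w^*\exp\Bigl(-\int_0^{w^*}\frac{dw}{w+H(w)}\Bigr).
\end{equation}
We write $L_\infty$ for the number obtained with $\eps=0$.

The map $w\mapsto1-\exp(-\int_0^w du/(u+H(u)))$ has a continuous positive
derivative on $[0,w^*]$. Its range is an interval $[0,x^*]$ with $x^*<1$. Let $W$
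be its inverse, so that $(1-x)W'=W+H(W)$ and $L=(1-x^*)w^*$. Extend $W$ by
$W(x)=L/(1-x)$ for $x^*<x<1$. Define
\[
\psi(x)=\begin{cases}(1-x)W(x)&\text{if }0\le x\le x^*,\\ L&\text{if }x>x^*,\end{cases}
\qquad\Psi(v,t)=v\,\psi(t/v),\qquad\Psi(0,t)=0 .
\]
We write $\dot\Psi$ for $\partial\Psi/\partial t$.

\begin{lemma}\label{lem:pot}
The function $W$ is increasing. Both $\Psi$ and $\dot\Psi$ are non-negative and
non-decreasing in $v$, and $\Psi(v,t)\le Lv$. For $t<v$,
\[
\Psi(v,t)=(v-t)\,W(t/v)\qquad\text{and}\qquad\dot\Psi(v,t)=H(W(t/v))^+ .
\]
\end{lemma}
\begin{proof}
By construction $W$ is increasing and $\psi'=H(W)^+$ on $[0,1)$. So $\psi$ is
continuously differentiable, non-decreasing and concave, with $\psi(0)=0$ and
maximum $L$. Concavity makes $v\psi(t/v)$ and $\psi'(t/v)$ non-decreasing in $v$.
\qed
\end{proof}

\section{Single-Item Auctions}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0<\alpha\le\gamma\le1$. Every equilibrium of an
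$(\alpha,\gamma)$-corrupt auction with $n$ bidders satisfies
\[
\SW\ge\bigl(1-L_n(\alpha,\gamma)\bigr)\,\OPT .
\]
Equality holds in an equilibrium without overbidding in which one bidder has rate
$\gamma$ and all others have rate $\alpha$.
\end{theorem}

\subsection{Structure of Equilibria}

Fix an equilibrium. Let $B_i$ be the cumulative distribution function (CDF) of
$b_i$. Then $G_i=\prod_{j\ne i}B_j$ is the CDF of $\theta_i$, and $P=\prod_jB_j$
is the CDF of the highest bid. Let $t_0\le t_1\le\infty$ be the endpoints of the
support of $P$. Call $t>t_0$ \emph{regular} if every $B_j$ has a finite derivative
at $t$. At regular points put $\sigma_j=B_j'/B_j$ and
$\sigma=\sum_j\sigma_j=P'/P$.

Let $U_i(v,t)=\E[(v-p_i(t,b_{-i}))\one\{\theta_i\le t\}]$ be the utility of bidding
$t$ and winning all ties. For $s<t$, the difference $U_i(v,t)-U_i(v,s)$ equals
\[
\E\bigl[(v-\theta_i)\one\{s<\theta_i\le t\}\bigr]
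-\E\bigl[\bigl(p_i(t,b_{-i})-p_i(\max\{s,\theta_i\},b_{-i})\bigr)\one\{\theta_i\le t\}\bigr].
\]
Since $\E[(t-\max\{s,\theta_i\})^+]=\int_s^tG_i\,dz$, there is a number
$\kappa\in[\alpha,\gamma]$, depending on $i$, $s$ and $t$, with
\begin{equation}\label{eq:dev}
U_i(v,t)-U_i(v,s)=\int_{(s,t]}(v-z)\,dG_i(z)-\kappa\int_s^tG_i(z)\,dz .
\end{equation}

The next lemma adapts familiar properties of first-price
equilibria~\cite{Leb,MR,JL}. After discarding a null set of pairs $(v_i,b_i)$ for
each bidder, we call the remaining pairs \emph{types}.

\begin{lemma}\label{lem:str}
The null sets can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] Almost surely the winner does not overbid. A type $(v,b)$ of $i$ with
$v>t_0$ or $b>t_0$ satisfies $t_0\le b<v$, its bid maximizes $U_i(v,\cdot)$, and it
almost surely wins when $\theta_i\le b$.
\item[(b)] If $(v,b)$ and $(v',b')$ are types of $i$ with $b'>\max\{b,t_0\}$, then
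$v'\ge v$. Consequently, for every downward closed set $D$ of values and $t>t_0$,
\begin{equation}\label{eq:min}
\Pr[b_i\le t,\ v_i\in D]=\min\{B_i(t),\Pr[v_i\in D]\}.
\end{equation}
\item[(c)] Every $B_i$ is continuous on $(t_0,\infty)$.
\item[(d)] We have $\sigma(t)>0$ at every regular $t\in(t_0,t_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Whenever a bid $b>v$ wins, it earns at least $\alpha(b-v)$ less than the bid
$v$ would. Whenever it loses, so does $v$. Hence a best response that wins with
positive probability has $b\le v$.

A bid $b>t_0$ wins with positive probability. So does a best response for a value
$v>t_0$, because bids in $(t_0,v)$ have positive utility. In both cases $b\le v$
and $G_i(b)>0$. As $B_i(b_i)>0$ almost surely, we may assume $P(b)>0$, so
$b\ge t_0$.

For every $t$, the number $U_i(v,t)$ is the limit of the true utilities of bids
$t'\downarrow t$. Also, $U_i(v,b)$ is at least the true utility of $b$, as
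$b\le v$. So $b$ maximizes $U_i(v,\cdot)$ and its true utility equals $U_i(v,b)$.
If $b<v$, this means that ties are almost surely won.

It remains to exclude $b=v>t_0$. For any $t>t_0$ we have
\begin{equation}\label{eq:strict}
\int_{(s,t)}(t-z)\,dG_i(z)<\alpha\int_s^tG_i(z)\,dz
\qquad\text{for $s<t$ close to $t$,}
\end{equation}
because the left side is $o(t-s)$ and $G_i(t-)>0$. By~\eqref{eq:dev}, $t$ does not
maximize $U_i(t,\cdot)$.

(b) If $v\le t_0$, then $v<b'<v'$. Otherwise both bids are maximizers by (a), and
adding the two optimality inequalities gives $(v'-v)(G_i(b')-G_i(b))\ge0$. Here
$G_i(b')>G_i(b)$, since otherwise~\eqref{eq:dev} would give
$U_i(v',b')<U_i(v',b)$. Thus $v'\ge v$. It follows that the events $\{b_i\le t\}$
and $\{v_i\in D\}$ are nested, which is~\eqref{eq:min}.

(c) Suppose $B_j$ has an atom at $t>t_0$. No other bidder has an atom at $t$,
since by (a) both would win the tie. So $G_j$ is continuous at $t$. As in (b),
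$G_j(s)<G_j(t)$ for all $s<t$. Hence some $i\ne j$ has types $(v^m,b^m)$ with
$t_0<b^m<t$ and $b^m\to t$. Let $\Delta>0$ be the jump of $G_i$ at $t$.
By~\eqref{eq:dev} and $v^m>b^m$,
\[
0\ge U_i(v^m,t)-U_i(v^m,b^m)\ge(v^m-t)\Delta-2(t-b^m),
\]
so $v^m\to t$. Now fix $s$ as in~\eqref{eq:strict}. Letting $m\to\infty$ in
$U_i(v^m,b^m)\ge U_i(v^m,s)$ and using~\eqref{eq:dev}
contradicts~\eqref{eq:strict}.

(d) Suppose that $t>t_0$ and $P(t')>P(t)$ for all $t'>t$. Then some bidder $i$ has
types whose bids decrease strictly to $t$. By (b), their values are bounded by
some $\bar v>0$. Optimality, \eqref{eq:dev} and (c) give, in the limit,
\[
\bar v\,(G_i(t)-G_i(s))\ge\alpha\int_s^tG_i(z)\,dz\qquad(t_0<s<t).
\]
So $P$ has a positive lower left derivative at $t$. If $P$ were constant on a
subinterval of $(t_0,t_1)$, the right endpoint of a maximal such interval would
contradict this. Hence the supposition holds for every $t\in(t_0,t_1)$. \qed
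\end{proof}

\subsection{Upper Bound}

Call the bidder with the highest value the \emph{leader}, breaking ties by index.
Fix a bidder $i$ and a type $(V,b)$ of $i$ with $V>t_0$. Conditional on this type,
let
\begin{align*}
y(t)&=\Pr[\,i\text{ is the leader and }\theta_i\le t\,],\\
\Lambda&=\E[(V-\text{winner's value})\,\one\{i\text{ is the leader}\}].
\end{align*}
The following lemma is the core of the proof.

\begin{lemma}\label{lem:key}
We have
\begin{equation}\label{eq:key}
\Lambda\le\int_{(b,\infty)}y(t)\Bigl(\Psi(V,t)\,\frac{dP(t)}{P(t)}+\dot\Psi(V,t)\,dt\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
We abbreviate $\Psi(V,t)$, $\dot\Psi(V,t)$ and $W(t/V)$ to $\Psi$, $\dot\Psi$
and $W$. Call a type of $j\ne i$ \emph{weak} if it ranks below bidder $i$ with
value $V$, and let $q_j$ be the probability of a weak type. We may assume that all
$q_j>0$, since otherwise $\Lambda=0$. By~\eqref{eq:min},
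$y=\prod_{j\ne i}\min\{B_j,q_j\}$ on $(b,\infty)$.

Put $\tau_i=b$, and $\tau_j=\inf\{t\ge b:B_j(t)>q_j\}\in[b,\infty]$ for $j\ne i$.
Almost surely, bids of $j$ in $(b,\tau_j)$ come from weak types, and bids of $j$
above $\tau_j$ come from types of value at least $V$. For $j=i$, this is
Lemma~\ref{lem:str}(b).

\myparagraph{The loss as a measure.}
Let $\varphi_j(t)=\E[v_j\mid b_j=t]$. Bidder $i$ wins if $\theta_i\le b$, and ties
above $t_0$ have probability zero. Hence $\Lambda$ is the total mass of the
measure
\[
d\Lambda=y(t)\sum_{j}\one\{b<t<\tau_j\}\,(V-\varphi_j(t))\,\frac{dB_j(t)}{B_j(t)} .
\]
For $dB_j$-almost all $t\in(b,\tau_j)$ we have $t<\varphi_j(t)\le V$. So
$d\Lambda$ is non-negative and concentrated on $I=(b,\min\{V,t_1\})$. The
integrand in~\eqref{eq:key} is non-negative, so it suffices to compare the two
sides on $I$.

If $(v,t)$ is a type of $j$ and $t$ is regular, then small downward deviations
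in~\eqref{eq:dev} give $(v-t)(\sigma-\sigma_j)\ge\alpha$. Let
$h(t)=\sum_{j:\tau_j>t}\sigma_j(t)$, a sum of at most $n-1$ terms, and write the
absolutely continuous part of $d\Lambda$ as $y\ell\,dt$. Almost everywhere on
$\{h=0\}$ we have $\ell=0$. Almost everywhere on $\{h>0\}$, each term $\sigma_j$
of $h$ is less than $\sigma$, and
\begin{equation}\label{eq:dens}
\ell\le h(V-t)-\alpha\sum_{j:\tau_j>t}\frac{\sigma_j}{\sigma-\sigma_j}
\le h(V-t)-\frac{\alpha}{r-\eps},\qquad r:=\frac{\sigma}{h}.
\end{equation}
The second step is Jensen's inequality for $x\mapsto x/(\sigma-x)$, after padding
the sum with zeros to $n-1$ terms. Note that $r\ge1$ and $r>\eps$.

\myparagraph{Upward deviations.}
Let $S$ be the closed set consisting of $b$ and, for every bidder $j$ (including
$i$), the support of the restriction of $dB_j$ to $(\tau_j,\infty)$. For each
$s\in S$ there is a bidder $j$ with $\tau_j\le s$ and
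\begin{equation}\label{eq:up}
\int_{(s,t]}(V-z)\,dG_j(z)\le\gamma\int_s^tG_j(z)\,dz\qquad\text{for all }t>s .
\end{equation}
For $s=b$, take $j=i$ and use~\eqref{eq:dev}. Any other $s\in S$ is a limit of
bids above $\tau_j$ made by types of some bidder $j$ with value at least $V$.
These bids satisfy~\eqref{eq:up}, and Lemma~\ref{lem:str}(c) lets us pass to the
limit.

\smallskip
\underline{Case 1:} the set $I\cap S$. Let $t\in I\cap S$, and let $j$ be the
bidder given by~\eqref{eq:up} at this point. The upper right derivative of $G_j$
at $t$ is at most $\gamma G_j(t)/(V-t)$. Every $B_l$ with $\tau_l>t$ is a factor
of $G_j$, so its upper right derivative at $t$ is finite. Therefore $d\Lambda$ has
no singular part on $I\cap S$, and $h(V-t)\le\gamma$ at the regular points of this
set. Where $h>0$, Lemma~\ref{lem:pot} and~\eqref{eq:dens} give
\[
\ell-\sigma\Psi\le h(V-t)(1-rW)-\frac{\alpha}{r-\eps}\le H(W)^+=\dot\Psi .
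\]
Indeed, the middle expression is negative if $rW\ge1$, and is otherwise at most
$H(W)$ by~\eqref{eq:H}. Where $h=0$, the bound $\ell\le\sigma\Psi+\dot\Psi$ is
trivial. Since $dP/P\ge\sigma\,dt$, this proves the comparison on $I\cap S$.

\smallskip
\underline{Case 2:} a component $J=(s,s')$ of the open set $I\setminus S$. Here
$s\in S$, and each $B_l$ is constant on $J\cap(\tau_l,\infty)$. Hence $y$ is a
constant multiple of $P$ on $J$. So is $G_j$, for the bidder $j$ given
by~\eqref{eq:up} at $s$. Thus~\eqref{eq:up} holds for $t\in J$ with $y$ in place
of $G_j$.

The function $\mu=(1-W)^+$ is non-increasing in $t$, so on $J$ it is a mixture of
indicator functions of initial segments. Averaging~\eqref{eq:up} accordingly gives
\[
\int_J\mu\,(V-t)\,dy\le\gamma\int_J\mu\,y\,dt .
\]
By Lemma~\ref{lem:str}(d), $h=\sigma>0$ almost everywhere on $J$. So
\eqref{eq:dens} applies with $r=1$, and in particular $\eps<1$. We use
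$\varphi_l(t)\ge t$ for the singular part of $d\Lambda$, and then
$V-t\le\Psi+\mu(V-t)$, to obtain
\begin{align*}
\int_Jd\Lambda&\le\int_J(V-t)\,dy-\frac{\alpha}{1-\eps}\int_Jy\,dt\\
&\le\int_J\Psi\,dy+\int_J\Bigl(\gamma\mu-\frac{\alpha}{1-\eps}\Bigr)y\,dt
\ \le\ \int_J\Psi\,dy+\int_J\dot\Psi\,y\,dt .
\end{align*}
The last step is~\eqref{eq:H} with $r=1$ if $\mu>0$, and is trivial if $\mu=0$. As
$dy=y\,dP/P$ on $J$, this proves the comparison on $J$.

Adding Case~1 and the countably many components of Case~2 proves the lemma. \qed
\end{proof}

\begin{proof}[of the upper bound in Theorem~\ref{thm:main}]
Let $M=\max_iv_i$. For $t>t_0$, let $\E_t$ denote expectation conditional on all
bids being at most $t$, and put
\[
Y(t)=\E_t[\Psi(M,t)],\qquad Z(t)=\E_t[\dot\Psi(M,t)].
\]
Nothing is lost when $M\le t_0$, because the winner bids at least $t_0$ and does
not overbid. Integrating~\eqref{eq:key} over the types of $i$ and summing over $i$
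therefore gives
\begin{equation}\label{eq:sum}
\OPT-\SW\le\int_{(t_0,\infty)}Y\,dP+\int_{t_0}^\infty PZ\,dt .
\end{equation}
Let $F_i$ be the CDF of $v_i$. By independence and~\eqref{eq:min}, the CDF of $M$
under $\E_t$ is $\prod_i\min\{1,F_i/B_i(t)\}$. So the conditional law of $M$
increases stochastically with $t$, and it is dominated by the unconditional law.
By Lemma~\ref{lem:pot}, for every $t>t_0$,
\[
Y(t)+\int_t^\infty Z\,dz\le\E\Bigl[\Psi(M,t)+\int_t^\infty\dot\Psi(M,z)\,dz\Bigr]
=L\cdot\OPT .
\]
In particular $\int_{t_0}^\infty Z\,dz\le L\cdot\OPT$. Integrate the displayed
inequality against $dP$ on $(t_0,\infty)$ and add $P(t_0)$ times the last one. By
Fubini's theorem, the right side of~\eqref{eq:sum} is at most $L\cdot\OPT$. \qed
\end{proof}

\subsection{Tight Lower Bound}\label{sec:lb}

\begin{proof}[of tightness in Theorem~\ref{thm:main}]
For $t\in(0,x^*]$, let $r(t)$ be the maximizer in~\eqref{eq:H} at $w=W(t)$. It is
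continuous and non-increasing. Since $W'(0)=\gamma$, it has order $t^{-1/2}$
near~$0$ and is integrable. On $[0,x^*]$ define
\begin{gather*}
G(t)=\Bigl(\frac{1-x^*}{1-t}\Bigr)^{\gamma},\qquad
P(t)=\exp\Bigl(-\int_t^{x^*}\frac{\gamma\,r(z)}{1-z}\,dz\Bigr),\\
\varphi(t)=t+\frac{\alpha(1-t)}{\gamma(r(t)-\eps)},\qquad\varphi(0)=0 .
\end{gather*}
Bidder~1 has rate $\gamma$ and value $1$, wins all ties, and bids with CDF
$B_1=P/G$. This is non-decreasing because $r\ge1$. Every other bidder $j$ has rate
$\alpha$, a bid $b_j$ with CDF $G^\eps$, and the value $\varphi(b_j)$. Their
strategy is the conditional law of the bid given the value. The only atoms of the
bid distributions are at $0$.

Since $H(W)\ge0$ on $[0,x^*]$, we have $\alpha/(r-\eps)\le\gamma$. So
\[
1-\varphi(t)=(1-t)\Bigl(1-\frac{\alpha}{\gamma(r(t)-\eps)}\Bigr)
\]
is a product of non-negative non-increasing functions. Hence $\varphi$ is
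non-decreasing, $t\le\varphi(t)\le1$, and $\OPT=1$.

Bids above $x^*$ are worse than $x^*$. On $(0,x^*)$, equation~\eqref{eq:dev} gives
$\partial_tU_1(1,t)=(1-t)G'-\gamma G=0$. For $j\ne1$ we have $G_j=P/G^\eps$, whose
logarithmic derivative is $\gamma(r-\eps)/(1-t)$. Thus
\[
\partial_tU_j(v,t)=(v-t)G_j'-\alpha G_j=(v-\varphi(t))\,G_j' .
\]
So every prescribed bid maximizes $U_i(v_i,\cdot)$. The true utility equals $U_i$
except when some $j\ne1$ bids $0$. In that case it is $0\le U_j(v,0)$, with
equality for the prescribed value $v=0$. We therefore have an equilibrium.

Finally, $\psi'=\gamma-\gamma rW-\alpha/(r-\eps)$ and $P'\psi=\gamma rWP$. The loss
is thus
\[
\int_0^{x^*}(1-\varphi)B_1G'\,dt
=\int_0^{x^*}P\Bigl(\gamma-\frac{\alpha}{r-\eps}\Bigr)dt
=\int_0^{x^*}(P\psi)'\,dt=L ,
\]
as claimed. \qed
\end{proof}

\subsection{Equal and Unequal Bribe Rates}

\begin{corollary}\label{cor}
\begin{enumerate}
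\item[(a)] $L_n(\alpha,\gamma)$ is strictly decreasing in $\alpha$, and increases
strictly to $L_\infty(\alpha,\gamma)$ as $n\to\infty$. Moreover,
$L_n(\gamma,\gamma)$ is strictly increasing in $\gamma$.
\item[(b)] If $\gamma/2\le\alpha\le\gamma$, and in particular for \HYA, then
\[
L_\infty(\alpha,\gamma)=\gamma\exp\Bigl(-2\sqrt{\tfrac{\alpha}{1-\alpha}}\,
\arccos\sqrt\alpha\Bigr),
\]
which is read as $e^{-2}$ for $\alpha=1$. If $\alpha\le1/2$, then
\[
L_\infty(\alpha,1)=\exp\Bigl(-2\sqrt{\tfrac{\alpha}{1-\alpha}}\,
\arcsin\sqrt\alpha-\tfrac{1-2\alpha}{1-\alpha}\Bigr).
\]
\item[(c)] For the first-price auction with two bidders,
$L_2(1,1)=(\sqrt2-1)^3e^{\sqrt2-1}\approx0.1075$.
\item[(d)] For every $n\ge2$, $\sup_{\alpha,\gamma}L_n(\alpha,\gamma)
=\lim_{\alpha\to0}L_n(\alpha,1)=1/e$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The function $w\exp(-\int_0^wdu/(u+H(u)))$ increases as long as $H(w)>0$. So
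$L$ increases strictly if $H$ increases strictly on $(0,w^*)$. By~\eqref{eq:H},
this happens when $\alpha$ or $\eps$ decreases, and when $\alpha=\gamma$
increases. Convergence follows because $H$ converges uniformly on $[0,1]$ as
$\eps\to0$.

(b) Let $\eps=0$, $\alpha<1$ and $\gamma u^2\le\alpha$. Substituting $\sqrt w$ as
the variable shows that $\int_0^{u^2}dw/(w+H(w))$ equals
\[
\ln\frac{u^2+H(u^2)}{\gamma}+2\sqrt{\tfrac{\alpha}{1-\alpha}}
\Bigl(\arctan\frac{u-\sqrt{\alpha\gamma}}{\sqrt{\gamma(1-\alpha)}}+\arcsin\sqrt\alpha\Bigr).
\]
If $\alpha\ge\gamma/2$, take $u^2=w^*=\gamma/(4\alpha)$. The arctangent is then
$\pi/2-2\arcsin\sqrt\alpha$, which gives the first formula. The case $\alpha=1$
follows by continuity. If $\gamma=1$ and $\alpha\le1/2$, take $u^2=\alpha$. On the
remaining interval, from $\alpha$ to $w^*=1-\alpha$, we have $w+H(w)=1-\alpha$.

(c) Here $w+H(w)=1-2\sqrt w$ and $\sqrt{w^*}=\sqrt2-1$. The integral
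in~\eqref{eq:L} equals $-\sqrt{w^*}-\ln\sqrt{w^*}$.

(d) As $H^+$ is non-decreasing in $\gamma$, the argument of (a) gives
$L_n(\alpha,\gamma)\le L_n(\alpha,1)$. For $\gamma=1$ and $\alpha\to0$, we have
$H(w)\to1-w$ uniformly on $[0,1]$, so $L\to1/e$. \qed
\end{proof}

\section{Multi-Unit Auctions}

One might expect a single item to be the worst case for \HYA, as the smoothness
bounds with overbidding in~\cite{KMST,BBS} do not depend on the number of units.
We show that this is false at both ends of the range of $\gamma$.

\subsection{Pay-as-Bid Auction}

\begin{theorem}\label{thm:multi}
The pay-as-bid auction with three units has an instance with independent
submodular valuations and an equilibrium without overbidding in which
$\SW<(1-e^{-2})\,\OPT$.
\end{theorem}

We start from the tight single-item instance, with all bidders bidding the same
amount on all three units. We then add a few bidders whose second bids compete
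with each other. This competition makes them bid closer to their values, and they
displace the high-value bidder at a greater loss.

\begin{proof}
Take the functions of Section~\ref{sec:lb} with $\alpha=\gamma=1$ and $\eps=0$.
Then $W\le1/4$ on $[0,x^*]$, the product $(1-t)G(t)$ is constant, and
\[
\sigma:=\frac{P'}{P}=\frac1{(1-t)\sqrt W},\qquad\varphi=t+\frac1\sigma,\qquad
\int_0^{x^*}(1-\varphi)B_1G'\,dt=e^{-2}.
\]
These functions are smooth on $(0,x^*)$, with $\varphi'>0$ and $\varphi(x^*)<1$.

Choose smooth probability densities $f$ and $g$ with compact supports in
$(0,x^*)$, the support of $g$ lying strictly below that of $f$. By fixing $f$ and
concentrating $g$ near a point, we can ensure that
\[
C:=\int_0^{x^*}\frac{P}{\sigma^2}\Bigl(\frac76\,g^2-\frac{25}{3}\,f^2\Bigr)dt>0 .
\]
Let $\delta>0$ be small and $N=\lceil\delta^{-3}\rceil$. All asymptotic notation
refers to $\delta\to0$ and is uniform in $t$.

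\myparagraph{Bids.}
There are ten \emph{split} bidders. Each draws $t\sim f$ and $t'\sim g$
independently. They bid $(t,t',0)$ with probability $5\delta$, bid $(t',0,0)$ with
probability $3\delta$, and bid $(0,0,0)$ otherwise. On $(0,x^*)$, their $m$th bid
has density $\delta\rho_m$, where $\rho_1=5f+3g$ and $\rho_2=5g$. Put
$\rho=\rho_1+\rho_2$.

For $m=1,2,3$, let $Q_m(t)$ be the probability that at most $3-m$ bids of split
bidders exceed $t$, and let $Q=(Q_1+Q_2+Q_3)/3$. Define $\tilde Q_m$ like $Q_m$,
but with nine split bidders. These are polynomials in the two tail probabilities
$\delta\int_t^{x^*}\rho_m$, with constant term $1$. Reading off the linear terms
gives
\begin{equation}\label{eq:exp}
(Q_1',Q_2',Q_3')=10\,\delta\,(0,\rho_2,\rho_1)+O(\delta^2\rho),
\end{equation}
and the same holds for $\tilde Q_m$ with $9$ in place of $10$.

There are also $N$ \emph{flat} bidders, who bid $(t,t,t)$ with $t$ drawn from the
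CDF $(G/Q)^{1/N}$ on $[0,x^*]$. This is a CDF for small $\delta$, because
$G'/G\ge1$ and $Q(x^*)=1$. Finally, bidder~1 has marginal values $(1,1,1)$, wins
all ties, and bids $(t,t,t)$ with $t\sim B_1$.

An $m$th bid $t\in(0,x^*]$ wins when at most $3-m$ opposing bids exceed it. For
bidder~1, a flat bidder and a split bidder, the probability of this is,
respectively,
\[
G\,\frac{Q_m}{Q},\qquad K\,\frac{Q_m}{Q}\ \text{ with }K=P\,(G/Q)^{-1/N},
\qquad K_m=P\,\frac{\tilde Q_m}{Q}.
\]
At $t=0$ the first expression remains exact, while a zero bid of anybody else
loses. Bids above $x^*$ are never useful.

\myparagraph{Values.}
Zero bids get marginal value $0$. A flat bidder who bids $t>0$ has three marginal
values equal to $\varphi_0(t)=t+K/K'$. A split bidder whose $m$th bid is $t>0$ has
$m$th marginal value $\varphi_m(t)=t+K_m/K_m'$.

On a compact neighborhood of the support of $\rho$, these functions converge to
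$\varphi$ in $C^1$. Off this support we have $\varphi_1=\varphi_2=\varphi$ and
$\varphi_0=t+(1-t)\sqrt W/(1-\sqrt W/N)$. So for small $\delta$ they are all
increasing and lie between $t$ and $1$, and $\varphi_0=\varphi+O(1/N)$. The
supports of $f$ and $g$ are separated, so a split bidder's first marginal value is
at least the second. All valuations are therefore submodular, and $\OPT=3$.

\myparagraph{Equilibrium.}
The derivative of $(v-t)K_m(t)$ is $(v-\varphi_m(t))K_m'(t)$, and $K_m'>0$. So each
bid of a split bidder maximizes its own term of the utility.

For the other bidders, put $s_m=(Q_1+\dots+Q_m)/(3Q)$, so that $s_0=0$ and
$s_3=1$. By~\eqref{eq:exp},
\[
s_1'=-\tfrac{10}{9}\,\delta\rho+O(\delta^2\rho),\qquad
s_2'=-\tfrac{10}{9}\,\delta\,(10f+g)+O(\delta^2\rho).
\]
Since $10f+g\ge\rho/8$, both $s_1$ and $s_2$ are non-increasing for small
$\delta$. Consider a flat bidder with marginal value $v$, and let
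$u=\max_t(v-t)K(t)\ge0$. As $\varphi_0$ is increasing, the prescribed bid attains
this maximum and earns $3u$. Any bids $z_1\ge z_2\ge z_3$ earn at most
\[
3u\sum_{m=1}^3\bigl(s_m(z_m)-s_{m-1}(z_m)\bigr)
=3u\Bigl(1+\sum_{m=1}^2\bigl(s_m(z_m)-s_m(z_{m+1})\bigr)\Bigr)\le3u .
\]
The same argument applies to bidder~1, with $G$ in place of $K$.

\myparagraph{Welfare.}
Among the three highest bids of the bidders other than~1, the expected number
above $t$ is $3-\sum_mGQ_m/Q=3-3G(t)$. Such a bid wins if it exceeds the bid of
bidder~1. So the winning bids of these bidders have intensity $3B_1G'$. If a bid
$t$ always had marginal value $\varphi(t)$, the loss would be exactly $3e^{-2}$.

The flat bidders change this by $O(1/N)=O(\delta^3)$. Winning $m$th bids of split
bidders have intensity $10\delta\rho_mK_m$. On the support of $\rho$ we have
$K_m=P+O(\delta)$ and $\varphi-\varphi_m=(\tilde Q_m'-Q')/\sigma^2+O(\delta^2)$.
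By~\eqref{eq:exp}, the split bidders increase the loss by
\[
100\,\delta^2\int_0^{x^*}\frac{P}{\sigma^2}
\Bigl(\frac9{10}\,\rho_2^2-\frac13\,\rho^2\Bigr)dt+O(\delta^3)
=100\,C\delta^2+O(\delta^3),
\]
where we used $fg=0$. For small $\delta$, the loss exceeds
$3e^{-2}=e^{-2}\,\OPT$. \qed
\end{proof}

\subsection{Small Bribe Rates}

For a single item, the loss of \HYA\ is at most $\gamma\cdot\OPT$ by
Corollary~\ref{cor}. With two units it does not vanish as $\gamma\to0$.

\begin{proposition}\label{prop:two}
With two units and two bidders, the POA of \HYA\ is at least $4/3-o(1)$ as
$\gamma\to0$, even without overbidding.
\end{proposition}
\begin{proof}
Let $\gamma<1/2$ and $B(t)=(1-(1-t)^{1-2\gamma})/(1-2\gamma)$, and let $\lambda<1$
solve $B(\lambda)=1$. Bidder~1 has marginal values $(1,1)$, wins ties, and bids
$(t,t)$, where $t$ has CDF $A(t)=(t/\lambda)^{\sqrt\gamma}$ on $[0,\lambda]$.
Bidder~2 bids $(s,0)$, where $s$ has CDF $B$ on $[0,\lambda]$, and has marginal
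values $((1+\sqrt\gamma)s,0)$.

The first bid of bidder~1 always wins, so it is best set equal to the second
bid~$t$. The utility is then $2-2\gamma t-2(1-\gamma)s$ if $s\le t$, and $1-t$
otherwise. Its expectation has derivative $(1-t)B'-2\gamma B-(1-B)=0$ on
$(0,\lambda)$. Bidder~2 gains nothing from a positive second bid. With value $v$,
their expected utility has derivative
$(v-s)A'-\gamma A=(v-(1+\sqrt\gamma)s)A'$ in the first bid $s$. Nobody gains by
bidding above $\lambda$. So this is an equilibrium.

As $\gamma\to0$, the bid $t$ tends to $0$ in probability and $s$ becomes uniform
on $[0,1]$. Thus $\SW\to3/2$, whereas $\OPT\ge2$. \qed
\end{proof}

\section{Conclusion and Future Work}

For a single item and independent values, the worst-case welfare loss under
bribery by the winner is now known for every number of bidders and every range of
positive bribe rates. For multi-unit demand we have only shown that the answer is
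different. Theorem~\ref{thm:multi} does not quantify the gap, and the exact POA of
the multi-unit \HYA\ remains open, also for $\gamma=1$. Our proof relies on
independence, so it does not close the gaps left in~\cite{BBS} for coarse
correlated equilibria. It would also be interesting to know whether a similar
potential can handle bribe rates that are private information, or an auctioneer
who changes the winner, as in~\cite{LW}.

\begin{thebibliography}{99}

\bibitem{AW} Arozamena, L., Weinschelbaum, F.: The effect of corruption on bidding
behavior in first-price auctions. European Economic Review 53(6) (2009)

\bibitem{ACPRW} Ausubel, L.M., Cramton, P., Pycia, M., Rostek, M., Weretka, M.:
Demand reduction and inefficiency in multi-unit auctions. Review of Economic
Studies 81(4) (2014)

\bibitem{BBS} van Beek, A., Brokkelkamp, R., Sch\"afer, G.: Corruption in
auctions: Social welfare loss in hybrid multi-unit auctions. In: AAMAS,
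pp.~1283--1291 (2022). arXiv:2106.01822

\bibitem{BP} Burguet, R., Perry, M.K.: Bribery and favoritism by auctioneers in
sealed-bid auctions. B.E. Journal of Theoretical Economics 7(1) (2007)

\bibitem{GD} G\"uth, W., van Damme, E.: A comparison of pricing rules for auctions
and fair division games. Social Choice and Welfare 3 (1986)

\bibitem{HHT} Hartline, J., Hoy, D., Taggart, S.: Price of anarchy for auction
revenue. In: EC (2014)

\bibitem{HSV} Hartline, J., Shah, A., vonAllmen, M.: Robust analysis of
first-price auctions with large supply. arXiv:2611.10294 (2026)

\bibitem{HTW} Hoy, D., Taggart, S., Wang, Z.: A tighter welfare guarantee for
first-price auctions. In: STOC (2018)

\bibitem{JL} Jin, Y., Lu, P.: First price auction is $1-1/e^2$ efficient. Journal
of the ACM 70(5) (2023). arXiv:2207.01761

\bibitem{KMST} de Keijzer, B., Markakis, E., Sch\"afer, G., Telelis, O.:
Inefficiency of standard multi-unit auctions. In: ESA (2013). arXiv:1303.1646

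\bibitem{KST} Kroll, T., Sch\"afer, G., Tsikiridis, A.: Tight liquid welfare
guarantees for auctions with budgets. arXiv:2609.39532 (2026)

\bibitem{Leb} Lebrun, B.: First price auctions in the asymmetric $N$ bidder case.
International Economic Review 40(1) (1999)

\bibitem{LW} Lengwiler, Y., Wolfstetter, E.: Auctions and corruption: An analysis
of bid rigging by a corrupt auctioneer. Journal of Economic Dynamics and Control
34(10) (2010)

\bibitem{MR} Maskin, E., Riley, J.: Equilibrium in sealed high bid auctions.
Review of Economic Studies 67(3) (2000)

\bibitem{MM} Menezes, F.M., Monteiro, P.K.: Corruption and auctions. Journal of
Mathematical Economics 42(1) (2006)

\bibitem{Saks} Saks, S.: Theory of the Integral, 2nd edn. Monografie Matematyczne
(1937)

\bibitem{ST} Syrgkanis, V., Tardos, \'E.: Composable and efficient mechanisms. In:
STOC (2013)

\bibitem{Tri} Trivedi, S., Eisenstein, J., Agarwal, A., Gemp, I., Kaisers, M.,
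Fisch, A.: Price of anarchy of first-price auctions in agentic markets.
arXiv:2610.20587 (2026)

\end{thebibliography}
\end{document}
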